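\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ca}{\mathcal{A}}

\begin{document}

\title{Schreier games and the rank of a large family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a large compact hereditary family of finite subsets of a cardinal $\kappa$ has Cantor--Bendixson rank at least $\omega+\beta$, where $\beta$ is least with $\kappa\le\beth_\beta$. This value is attained for every $\kappa$ below the first inaccessible cardinal. Thus large families of countable rank exist exactly when $\kappa<\beth_{\omega_1}$. We also determine the cardinals which carry the homogeneous families of Brech, Lopez-Abad and Todorcevic, and show that $\beth_{\omega_1}$ is the least density at which every Banach space has uncountable subsymmetric index.
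\end{abstract}

\maketitle

\section{Introduction}

To build a space of Tsirelson type on an uncountable set one needs a substitute for the Schreier sets. This is a compact hereditary family of finite sets which is \emph{large}, meaning that every infinite set contains arbitrarily big members of it. Lopez-Abad and Todorcevic \cite{lt} proved that $\kappa$ carries such a family if and only if $\kappa$ is below the first $\omega$-Erd\H{o}s cardinal. Argyros and Motakis \cite{am} constructed a transfinite hierarchy of them on the continuum. They used it to obtain a reflexive space of that density with no subsymmetric sequence; a nonreflexive example is due to Odell \cite{o}.

The Schreier sets have one more feature, namely that their Cantor--Bendixson ranks are countable. Brech, Lopez-Abad and Todorcevic \cite{blt} made this part of their definition of a \emph{homogeneous} family. This leads to the problem of deciding which cardinals carry large families of countable rank, and more generally how small the rank of a large family on $\kappa$ can be. The necessary condition supplied by \cite{lt} is that $\kappa$ be below the first $\omega$-Erd\H{o}s cardinal. It turns out that the true threshold is not a large cardinal at all. Here is the main theorem; the terms in it are explained in Section~\ref{sec:prelims}.

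\begin{thm}\label{mainthm}
Let $\kappa$ be an infinite cardinal and let $\beta$ be least such that $\kappa\le\beth_\beta$. Every large compact hereditary family on $\kappa$ has rank at least $\omega+\beta$. If there is no inaccessible cardinal $\le\kappa$, then some such family has rank exactly $\omega+\beta$. In particular, $\kappa$ carries a large compact hereditary family of countable rank if and only if $\kappa<\beth_{\omega_1}$.
\end{thm}

It follows, for example, that $\kappa$ carries an $\omega$-homogeneous family if and only if $\kappa<\beth_{\varepsilon_0}$. This conflicts with the theorem of \cite{blt} (we follow the arXiv version) that every cardinal below the first Mahlo cardinal has a basis of homogeneous families. Indeed, $\beth_{\omega_1}$ carries no $\alpha$-homogeneous family for any infinite $\alpha$. We have not located the step at which their bound on the rank is lost. Our results do not contradict their conclusion that spaces without subsymmetric sequences exist in those densities, and our proofs use no result of \cite{blt}.

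The method has a parallel in Judd's dichotomy for the Schreier sets \cite{j}. Judd measures a hereditary family on $\N$ by a game in which one player names numbers and the other builds a set. His key step lengthens the game by one move: he passes to the link of a point and then diagonalizes. We also pass to a link, on an uncountable set, using the ramification argument of Erd\H{o}s and Rado \cite{er}. On $\N$, a winning strategy for the player who names numbers confines the family to a Schreier set. For a large family on an arbitrary set, it bounds the cardinality of that set. The appearance of $\beth_{\omega_1}$ is parallel to Morley's omitting types theorem \cite{m}, and the matching examples use the stepping-up method of Erd\H{o}s, Hajnal and Rado \cite{ehr}.

Section~\ref{sec:prelims} introduces ranks and Schreier games on an arbitrary set. Section~\ref{sec:link} contains the induction on links, and Section~\ref{sec:main} completes the proof of Theorem~\ref{mainthm}. In Section~\ref{sec:app} we turn to Ketonen's theorem \cite{k} that every Banach space of $\omega$-Erd\H{o}s density contains a subsymmetric sequence. We prove a version for the ordinal index, and show that its exact threshold is $\beth_{\omega_1}$.

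\section{Preliminaries}\label{sec:prelims}

As usual $\beth_0=\aleph_0$, $\beth_{\beta+1}=2^{\beth_\beta}$, and suprema are taken at limit ordinals. For an infinite cardinal $\kappa$, let $b(\kappa)$ be the least $\beta$ with $\kappa\le\beth_\beta$. Inaccessible means strongly inaccessible.

A \emph{family} on a set $I$ is a collection $\cf$ of finite subsets of $I$. It is \emph{hereditary} if it is closed under taking subsets. A hereditary family is compact in $2^I$ if and only if no infinite set has all of its finite subsets in $\cf$. For $M\subseteq I$ and $x\in I$ we put
\[ \cf[M]=\{s\in\cf:s\subseteq M\},\qquad \cf_x=\{s:x\notin s,\ s\cup\{x\}\in\cf\}. \]
We call $\cf_x$ the \emph{link} of $x$.

\begin{defn}[Rank and height]
Let $\cf$ be hereditary. We define the statement $\rho_\cf(s)\ge\eta$ by recursion on the ordinal $\eta$.
\begin{itemize}
\item $\rho_\cf(s)\ge0$ means that $s\in\cf$.
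\item $\rho_\cf(s)\ge\eta+1$ means that $\rho_\cf(s\cup\{x\})\ge\eta$ for infinitely many $x\notin s$.
\item For a limit $\eta$, $\rho_\cf(s)\ge\eta$ means that $\rho_\cf(s)\ge\eta'$ for all $\eta'<\eta$.
\end{itemize}
Replacing ``infinitely many'' by ``some'' defines $h_\cf(s)$. The value $\infty$ is allowed. The \emph{rank} of $\cf$ is $\rho(\cf)=\rho_\cf(\emptyset)$ and its \emph{height} is $h(\cf)=h_\cf(\emptyset)$.
\end{defn}

Clearly $\rho\le h$, and $\cf$ is compact if and only if $h(\cf)<\infty$. For compact $\cf$, the sets with $\rho_\cf(s)\ge\eta$ form the $\eta$th Cantor--Bendixson derivative of $\cf$. So $\rho(\cf)$ is the rank used in \cite{blt}.

We shall also use the height of a tree of finite sequences. It is defined like $h$, using one-term end extensions, and it is $\infty$ if the tree has an infinite branch.

\begin{defn}[Large and homogeneous families]
For an infinite countable ordinal $\theta$, a hereditary family $\cf$ on $I$ is \emph{$\theta$-large} if $\rho(\cf[M])\ge\theta$ for every infinite $M\subseteq I$. By Ramsey's theorem, $\omega$-large is the same as large.

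Let $\omega\le\alpha<\omega_1$ and let $\iota(\alpha)$ be the least $\lambda>\alpha$ with $\omega^\lambda=\lambda$. Following \cite{blt}, a compact hereditary family containing all singletons is \emph{$\alpha$-homogeneous} if
\[ \alpha=\min\{\rho(\cf[M]):M\text{ infinite}\}\quad\text{and}\quad\rho(\cf)<\iota(\alpha). \]
\end{defn}

The basic examples live on $\N$. The Schreier set $\cs_\alpha$ of \cite{aa} has rank $\omega^\alpha$. For $\alpha_1\le\dots\le\alpha_r$, the family $(\cs_{\alpha_1},\dots,\cs_{\alpha_r})$ of \cite{j} consists of the unions $s_1\cup\dots\cup s_r$ with $s_1<\dots<s_r$ and $s_i\in\cs_{\alpha_i}$. It has rank $\omega^{\alpha_r}+\dots+\omega^{\alpha_1}$.

These families contain all singletons and are compact, hereditary and \emph{spreading}: moving the points of a member to the right gives a member. A spreading family has the same rank on every infinite set. Its height also equals its rank. Indeed its derivatives are spreading, and $s\cup\{z\}$ is a spread of $s\cup\{y\}$ whenever $z>s\cup\{y\}$.

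\begin{defn}[Schreier games]
These are the games of \cite{j}, with the requirement that points be played in increasing order removed. There are two players, $\cn$ and $\cs$.
\begin{itemize}
\item In the $0$-game, $\cs$ chooses one point of $I$ which has not been chosen before.
\item In the $(\alpha+1)$-game, $\cn$ names $l\ge1$ and the $\alpha$-game is played $l$ times.
\item For a countable limit $\alpha$, fix $\alpha_l\nearrow\alpha$. In the $\alpha$-game, $\cn$ names $l$ and the $\alpha_l$-game is played.
\end{itemize}
Player $\cs$ wins a play \emph{on $\cf$} if the set of chosen points belongs to $\cf$. Every play is finite, so one of the players has a winning strategy.
\end{defn}

For instance, $\cn$ wins the $2$-game on $\cs_1$. She names $2$, asks for a single point $n$ in the first $1$-game, and asks for $n$ points in the second. The outcome has $n+1$ points and minimum at most $n$.

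\begin{lem}\label{l:game}
Player $\cs$ has a winning strategy in the $\alpha$-game on a hereditary family $\cf$ if and only if $h(\cf)\ge\omega^\alpha$.
\end{lem}

\begin{proof}
We show that, starting from a set $s$, player $\cs$ can force the $\alpha$-game to end at a set of height at least $\eta$ if and only if $h_\cf(s)\ge\eta+\omega^\alpha$. For $\alpha=0$ this is the definition of $h_\cf$. If it holds for $\alpha$ and all $\eta$, then the condition for $l$ consecutive $\alpha$-games is $h_\cf(s)\ge\eta+\omega^\alpha l$. Requiring this for all $l$ gives the statement for $\alpha+1$. At a limit we use $\omega^\alpha=\sup_l\omega^{\alpha_l}$.
\end{proof}

Finally, a \emph{splitting function} on $I$ is a map $\Delta$ from the two-element subsets of $I$ to a linearly ordered set, such that for any three points two of the three values are equal and are smaller than the third. The model is $I=2^\lambda$, with $\Delta(x,y)$ the first place where $x$ and $y$ differ. Note that for distinct $x,y,b$,
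\begin{equation}\label{e:min}
\Delta(x,b)\ne\Delta(y,b)\quad\Longrightarrow\quad\Delta(x,y)=\min\{\Delta(x,b),\Delta(y,b)\}.
\end{equation}

\begin{lem}\label{l:comb}
Every sequence of distinct points of $I$ has a subsequence $(x_n)$ satisfying one of the following.
\begin{enumerate}
\item $\Delta(x_n,x_m)=d_n$ for all $n<m$, where $(d_n)$ is strictly increasing.
\item $\Delta(x_n,x_m)=d_m$ for all $n<m$, where $(d_m)_{m\ge2}$ is strictly decreasing.
\end{enumerate}
\end{lem}

\begin{proof}
Color $i<j<k$ by the pair on which $\Delta$ is largest, and apply Ramsey's theorem. The pair $\{j,k\}$ gives (1) and the pair $\{i,j\}$ gives (2). The pair $\{i,k\}$ is impossible, since it would give
\[ \Delta(x_2,x_3)=\Delta(x_1,x_2)=\Delta(x_2,x_4)>\Delta(x_2,x_3).\qedhere \]
\end{proof}

\section{Links of a large family}\label{sec:link}

The aim of this section is the following proposition.

\begin{prop}\label{p:lower}
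Let $\theta$ be a countable limit ordinal and let $\cf$ be a $\theta$-large hereditary family on a set of ordinals $I$. For every ordinal $\beta$ the following hold.
\begin{enumerate}
\item All but at most $\beth_\beta$ points $x\in I$ satisfy $\rho_\cf(\{x\})\ge\theta+\beta$.
\item If $|I|>\beth_\beta$, then the tree of strictly decreasing sequences whose range is in $\cf$ has height at least $\beta$.
\end{enumerate}
\end{prop}

As in \cite{j}, the induction gains one point at a time, so we need a point whose link is again large on a big set. The first lemma is the classical argument of \cite{er}.

\begin{lem}\label{l:er}
Let $\lambda$ be an infinite cardinal and let $\cf$ be a family on a set of ordinals $I$ with $|I|>2^\lambda$. There are $x\in I$ and a set $J\subseteq I\cap x$ of cardinality $\lambda^+$ such that
\[ s\cup\{y\}\in\cf\iff s\cup\{x\}\in\cf \]
for all $y\in J$ and all finite $s\subseteq J\cap y$.
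\end{lem}

\begin{proof}
We may assume that $I$ has order type $(2^\lambda)^+$. If $A\subseteq I$ and $y\in I$ lies above $A$, call $\cf_y[A]$ the \emph{type} of $y$ over $A$. A proper initial segment of $I$ has at most $2^\lambda$ subsets of size at most $\lambda$, and over each of them there are at most $2^\lambda$ types. So a longer proper initial segment contains a realization of each of these types which is realized in $I$.

Repeat this enlargement $\lambda^+$ times, taking unions at limit stages. The union $I_0$ is still a proper initial segment. Every $A\subseteq I_0$ with $|A|\le\lambda$ is contained in one of the stages. Hence every type over $A$ which is realized in $I$ above $A$ is realized in $I_0$ above $A$.

Fix $x\in I\setminus I_0$. For $\xi<\lambda^+$, choose $y_\xi\in I_0$ above $\{y_\zeta:\zeta<\xi\}$ with the same type as $x$ over this set. Put $J=\{y_\xi:\xi<\lambda^+\}$.
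\end{proof}

\begin{lem}\label{l:link}
If the family $\cf$ in Lemma~\ref{l:er} is hereditary and $\theta$-large, then $\cf_x[J]$ is $\theta$-large on $J$.
\end{lem}

\begin{proof}
It suffices to consider $M\subseteq J$ of order type $\omega$. We claim that for finite $s\subseteq M$,
\[ \rho_{\cf[M]}(s)\ge1+\eta\quad\Longrightarrow\quad\rho_{\cf_x[M]}(s)\ge\eta. \]
If $\eta=0$, then $s\cup\{y\}\in\cf$ for infinitely many $y\in M$. One of these lies above $s$, so $s\cup\{x\}\in\cf$. The successor and limit steps follow directly from the definition of $\rho$. Now take $s=\emptyset$ and use $1+\theta=\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
We prove each statement by induction on $\beta$, for all $I$ and $\cf$ at once.

(1) Let $C_\eta$ be the set of $x\in I$ for which $\rho_\cf(\{x\})\ge\eta$ fails. We must show that $|C_{\theta+\beta}|\le\beth_\beta$.

If $\eta<\theta$, then $C_\eta$ is finite. Otherwise $\cf[C_\eta]$ would have rank at most $\eta$, contrary to $\theta$-largeness. Since $\theta$ is a countable limit ordinal, $C_\theta=\bigcup_{\eta<\theta}C_\eta$ is countable. This is the case $\beta=0$.

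If $\beta$ is a limit, then $C_{\theta+\beta}$ is the union of the sets $C_{\theta+\beta'}$ for $\beta'<\beta$. Its size is at most $|\beta|\cdot\beth_\beta=\beth_\beta$.

Suppose that the statement holds for $\beta$, but $|C_{\theta+\beta+1}|>2^{\beth_\beta}$. Apply Lemmas~\ref{l:er} and~\ref{l:link} on this set. We obtain $x\in C_{\theta+\beta+1}$ and a set $J$ of size $\beth_\beta^+$ on which $\cg=\cf_x[J]$ is $\theta$-large. By the induction hypothesis, infinitely many $y\in J$ satisfy $\rho_\cg(\{y\})\ge\theta+\beta$. For these $y$ we have $\rho_\cf(\{x,y\})\ge\theta+\beta$. Hence $\rho_\cf(\{x\})\ge\theta+\beta+1$, a contradiction.

(2) The case $\beta=0$ and the limit case are immediate. If $|I|>\beth_{\beta+1}$, choose $x$ and $J$ by the two lemmas, with $\lambda=\beth_\beta$. The tree associated with $\cf_x[J]$ has height at least $\beta$. Since $J$ lies below $x$, we may put $x$ in front of each of its sequences. This shows that the tree associated with $\cf$ has height at least $\beta+1$.
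\end{proof}

\section{The main result}\label{sec:main}

We obtain Theorem~\ref{mainthm} from a statement which covers every limit order of largeness.

\begin{thm}\label{bigthm}
Let $\theta$ be a countable limit ordinal and $\kappa$ an infinite cardinal. Every $\theta$-large hereditary family on $\kappa$ has rank at least $\theta+b(\kappa)$. If there is no inaccessible cardinal $\le\kappa$, then there is a $\theta$-large compact hereditary family on $\kappa$ whose rank and height both equal $\theta+b(\kappa)$.
\end{thm}

The examples come from the next proposition, in which $\theta$ need not be a limit.

\begin{prop}\label{p:upper}
Let $\omega\le\theta<\omega_1$ and suppose that there is no inaccessible cardinal $\le\kappa$. There is a hereditary family $\cg$ on $\kappa$, containing all singletons, such that
\begin{enumerate}
\item $h(\cg)\le\theta+b(\kappa)$, and
\item every infinite subset of $\kappa$ has an infinite subset $M$ with $\rho(\cg[M])=\theta$.
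\end{enumerate}
\end{prop}

\begin{proof}
There is no inaccessible cardinal $\le\beth_{b(\kappa)}$ either. By restricting the family, it is therefore enough to treat $\kappa=\beth_\beta$. We use induction on $\beta$.

\emph{Case 1: $\beta=0$.} Take a spreading family of rank $\theta$, as in Section~\ref{sec:prelims}.

\emph{Case 2: $\beta\Rightarrow\beta+1$.} Let $\cf$ be the family on $\lambda=\beth_\beta$, and let $\Delta$ be the first difference function on $2^\lambda$. For finite $t\subseteq2^\lambda$, let $\Delta(t)$ be the set of values of $\Delta$ on pairs from $t$.

A nonempty $t$ spans a binary tree with exactly $|t|-1$ branching nodes, and $\Delta(t)$ is the set of their levels. Call $t$ \emph{thin} if these levels are distinct. Passing to a subset only removes branching nodes, so nonempty subsets of thin sets are thin. Thus
\[ \cg=\{\emptyset\}\cup\{t:t\text{ is thin and }\Delta(t)\in\cf\} \]
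is hereditary and contains all singletons.

If $\emptyset\ne t\subsetneq t'\in\cg$, then $\Delta(t)\subsetneq\Delta(t')$. Hence $h_\cg(t)\le h_\cf(\Delta(t))$ for every nonempty $t\in\cg$. It follows that $h(\cg)\le h(\cf)+1$, which proves (1).

Now consider an infinite subset of $2^\lambda$. Since $\lambda$ is well ordered, Lemma~\ref{l:comb} gives a subset $M=\{x_n:n\in\N\}$ with $\Delta(x_n,x_m)=d_n$ for $n<m$, where $(d_n)$ is increasing. By passing to a subsequence we may assume that $\cf$ has rank $\theta$ on $D=\{d_n:n\in\N\}$.

For finite $s\subseteq M$ write $d(s)=\{d_n:x_n\in s\}$. A nonempty $s$ is thin, and $\Delta(s)$ is $d(s)$ with its largest element removed. So $d(s)\in\cf$ implies $s\in\cg$, and therefore $\rho(\cg[M])\ge\theta$.

Conversely, if $s\cup\{y\}\in\cg$ for infinitely many $y\in M$, then $d(s)\in\cf$. By induction on $\eta$ it follows that
\[ \rho_{\cg[M]}(s)\ge1+\eta\quad\Longrightarrow\quad\rho_{\cf[D]}(d(s))\ge\eta. \]
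Hence $\rho(\cg[M])\le1+\theta=\theta$, which proves (2).

\emph{Case 3: $\beta$ is a limit ordinal.} The uncountable strong limit cardinal $\kappa=\beth_\beta$ is not inaccessible, so it is singular. Partition it into infinite sets $I_j$, for $j<\operatorname{cf}\kappa$, each of size less than $\kappa$. By the induction hypothesis there are suitable families $\cf^j$ on $I_j$ and $\ch$ on $\operatorname{cf}\kappa$. Each of them has height less than $\theta+\beta$.

Let $\cg$ consist of the members of the families $\cf^j$, together with the sets $t$ which meet each $I_j$ at most once and satisfy $\{j:t\cap I_j\ne\emptyset\}\in\ch$. A member of $\cg$ with at least two points is of exactly one of these two kinds, and its extensions are of the same kind. So for $x\in I_j$,
\[ h_\cg(\{x\})\le\max\{h(\cf^j),h(\ch)\}<\theta+\beta. \]
This proves (1).

Every infinite set has an infinite subset which either lies in one $I_j$ or meets each $I_j$ at most once. On that subset $\cg$ is a copy of a restriction of $\cf^j$ or of $\ch$. This proves (2).
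\end{proof}

\begin{proof}[Proof of Theorem~\ref{bigthm}]
Let $\cf$ be $\theta$-large on $\kappa$. Certainly $\rho(\cf)\ge\theta$. For each $\beta<b(\kappa)$ we have $\kappa>\beth_\beta$, so Proposition~\ref{p:lower} gives infinitely many points of rank at least $\theta+\beta$. Hence $\rho(\cf)\ge\theta+\beta+1$ for all such $\beta$, that is, $\rho(\cf)\ge\theta+b(\kappa)$.

The family of Proposition~\ref{p:upper} is $\theta$-large by (2) and compact by (1). It satisfies $\theta+b(\kappa)\le\rho(\cg)\le h(\cg)\le\theta+b(\kappa)$.
\end{proof}

Theorem~\ref{mainthm} is the case $\theta=\omega$. For its last sentence, note that $b(\kappa)$ is countable exactly when $\kappa<\beth_{\omega_1}$, and that there is no inaccessible cardinal below $\beth_{\omega_1}$.

\begin{cor}\label{c:hom}
Let $\omega\le\alpha<\omega_1$. An infinite cardinal $\kappa$ carries an $\alpha$-homogeneous family if and only if $\kappa<\beth_{\iota(\alpha)}$.
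\end{cor}

\begin{proof}
The inequality says that $b(\kappa)<\iota(\alpha)$. It is necessary because an $\alpha$-homogeneous family is large, and so has rank at least $b(\kappa)$. If it holds, then $\alpha+b(\kappa)<\iota(\alpha)$. So the family of Proposition~\ref{p:upper} with $\theta=\alpha$ is $\alpha$-homogeneous.
\end{proof}

In terms of games the result is a dichotomy with a sharp cardinal bound.

\begin{cor}\label{c:dich}
Let $2\le\alpha<\omega_1$ and let $\kappa$ be infinite. Then $\kappa\ge\beth_{\omega^\alpha}$ if and only if every hereditary family $\cf$ on $\kappa$ satisfies one of the following.
\begin{enumerate}
\item Player $\cs$ has a winning strategy in the $\alpha$-game on $\cf$.
\item There are an infinite $M\subseteq\kappa$ and $n\in\N$ such that every member of $\cf[M]$ has at most $n$ points.
\end{enumerate}
\end{cor}

\begin{proof}
Alternative (2) fails exactly when $\cf$ is large. Since $\alpha\ge2$, we have $\omega+b(\kappa)\ge\omega^\alpha$ if and only if $b(\kappa)\ge\omega^\alpha$. Now apply Lemma~\ref{l:game} and Theorem~\ref{bigthm}.
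\end{proof}

\begin{rem}
Alternative (1) cannot be strengthened to say, as in \cite{j}, that $\cf$ contains a copy of $\cs_\alpha$ on some sequence. Such a copy has rank $\omega^\alpha$ on every infinite subset of the sequence. By Proposition~\ref{p:upper}(2) with $\theta=\omega$, every cardinal below the first inaccessible carries a large family which contains no copy even of $\cs_2$.

The lower bound in Theorem~\ref{bigthm} holds for all $\kappa$. We do not determine the least rank at or above the first inaccessible cardinal.
\end{rem}

\section{Application}\label{sec:app}

We now pass to real Banach spaces and measure subsymmetry by an ordinal index, in the manner of Bourgain \cite{b}.

\begin{defn}[Subsymmetric index]
A finite or infinite sequence $(x_i)$ is \emph{$K$-spreading} if
\[ \Big\|\sum a_ix_{p_i}\Big\|\le K\Big\|\sum a_ix_{q_i}\Big\| \]
for all scalars $a_i$ and all indices $p_1<\dots<p_n$ and $q_1<\dots<q_n$. A \emph{subsymmetric sequence} is an infinite seminormalized basic sequence which is $K$-spreading for some $K$.

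Let $T(X,K)$ be the tree of finite $K$-spreading sequences of unit vectors in $X$ with basis constant at most $K$. The \emph{subsymmetric index} of $X$ is the supremum over $K\in\N$ of the heights of these trees.
\end{defn}

A separable space has countable index exactly when it has no subsymmetric sequence, by the usual boundedness argument for closed trees. In general, countable index is the quantitative form of having no subsymmetric sequence.

\begin{thm}\label{t:banach}
\leavevmode
\begin{enumerate}
\item If $X$ has density greater than $\beth_{\beta+1}$, then $T(X,2)$ has height at least $\beta$. Hence no space of density at least $\beth_{\omega_1}$ has countable subsymmetric index.
\item For every infinite $\kappa<\beth_{\omega_1}$ there is a reflexive space of density $\kappa$, with an unconditional basis, whose subsymmetric index is countable.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
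Let $\lambda=\beth_\beta$. Any $\lambda$ functionals on $X$ have a nonzero common null vector, since otherwise $|X|\le2^\lambda$. We choose unit vectors $y_\xi$, for $\xi<\lambda^+$, by recursion. At stage $\xi$, select at most $\lambda$ functionals of norm one which norm the span of the earlier vectors. Then take $y_\xi$ in the kernel of every functional selected so far.

Increasing finite subsequences of $(y_\xi)$ have basis constant $1$, so decreasing ones have basis constant at most $2$. Let $\cf$ be the family of finite sets $s$ for which $(y_\xi)_{\xi\in s}$ is $2$-spreading. This property is unchanged when the order is reversed, and $\cf$ is hereditary.

For each $j$, the norms on $\mathbf{R}^j$ arising from normalized monotone basic sequences form a compact set. They can be divided into finitely many classes so that norms in the same class are within a factor $2$ of each other. Given $n$, Ramsey's theorem applied for $j=1,\dots,n$ shows that every infinite set contains a member of $\cf$ of size $n$. Thus $\cf$ is large, and Proposition~\ref{p:lower}(2) finishes the proof.
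\end{proof}

For (2) we use the interpolation norm of \cite{am} and \cite{blt}; families defined through splitting levels also occur in both of those papers. To bound the index, we carry out the construction over an abstract class of structures which is closed under unions of chains. For each countable limit ordinal $\gamma$, fix $\gamma_j\nearrow\gamma$.

\begin{defn}[Structures]
A \emph{$\gamma$-structure} on a set $I$ is defined by recursion on $\gamma<\omega_1$.
\begin{itemize}
\item A $0$-structure is an injection $\nu:I\to\N$.
\item A $(\gamma+1)$-structure consists of a set $J$ carrying a $\gamma$-structure and a linear order, together with a splitting function $\Delta$ on $I$ with values in $J$.
\item For limit $\gamma$, a $\gamma$-structure consists of a map $\nu:I\to\N$ and a $\gamma_j$-structure on each $I_j=\nu^{-1}(j)$.
\end{itemize}
\end{defn}

Taking $I=2^J$ with $J$ well ordered at successor steps, and disjoint unions at limit steps, gives a $\gamma$-structure on a set of size $\beth_\gamma$.

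A substructure is obtained by shrinking all the sets involved, in such a way that the splitting functions still take their values in the retained sets. A structure is \emph{finite} if it involves only finitely many points altogether. Induction on $\gamma$ gives three facts:
\begin{itemize}
\item any finitely many points involved in a $\gamma$-structure lie in a finite substructure;
\item there are only countably many isomorphism types of finite $\gamma$-structures;
\item the union of a chain of $\gamma$-structures is a $\gamma$-structure.
\end{itemize}

\begin{defn}[Admissible collections]
Let $A_1,\dots,A_l$ be disjoint nonempty finite subsets of a $\gamma$-structure $I$. This collection is \emph{admissible} if $l\le1$, or if the appropriate condition below holds.
\begin{itemize}
\item For $\gamma=0$: we have $l\le\min\nu(\bigcup A_i)$.
\item For successor $\gamma$: there is a \emph{guide} $b\in I\setminus\bigcup A_i$ such that the sets $\{\Delta(x,b):x\in A_i\}$ are disjoint and form an admissible collection in $J$.
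\item For limit $\gamma$: either the collection is admissible in some $I_j$, or the sets $\nu(A_i)$ are disjoint and $l\le\min\nu(\bigcup A_i)$.
\end{itemize}
Let $\cf^1$ consist of the sets with at most one point. Let $\cf^{m+1}$ consist of the unions of admissible collections of members of $\cf^m$.
\end{defn}

Admissibility survives deleting or shrinking members. So the families $\cf^m$ are hereditary, and they increase with $m$. Also, a collection is admissible in $I$ if and only if it is admissible in some finite substructure.

\begin{lem}\label{l:compact}
In any $\gamma$-structure, each $\cf^m$ is compact.
\end{lem}

\begin{proof}
We first treat $\cf^2$, by induction on $\gamma$. The case $\gamma=0$ is clear. Suppose that every finite subset of an infinite set $M$ is in $\cf^2$.

If $\gamma$ is a limit, we may assume that $M$ lies in one $I_j$ or that $\nu$ is injective on $M$. The first possibility contradicts the induction hypothesis, and the second contradicts the bound $l\le\min\nu(\bigcup A_i)$.

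If $\gamma$ is a successor, then $\Delta$ takes infinitely many values on $M$, by Lemma~\ref{l:comb}. If $t\subseteq M$ has guide $b$, then \eqref{e:min} shows that the values of $\Delta$ on $t$ lie in $\{\Delta(x,b):x\in t\}$. So every finite set of values of $\Delta$ on $M$ belongs to the family $\cf^2$ of $J$. This contradicts the induction hypothesis.

Now let $\cf^m$ be compact, and suppose that all finite subsets of a countably infinite set $M$ are in $\cf^{m+1}$. By K\"onig's lemma there is a partition of $M$ whose trace on every finite set is an admissible collection of members of $\cf^m$. Its classes are finite, so there are infinitely many of them. Choosing a point from each class gives an infinite set all of whose finite subsets are in $\cf^2$, a contradiction.
\end{proof}

Next we need a weighted form of the successor step of the Schreier game. Let $(\mu_n)$ be finitely supported nonnegative measures on $I$. We say that \emph{$\cs$ wins on $(\mu_n)$} if there is $\delta>0$ with the following property. For every $k$ there are $n_1<\dots<n_k$ and an admissible collection of sets $A_i\subseteq\operatorname{supp}\mu_{n_i}$ with $\mu_{n_i}(A_i)\ge\delta$ for all $i\le k$.

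\begin{lem}\label{l:weighted}
Suppose that the $\mu_n$ have disjoint supports belonging to $\cf^m$, and that their masses are bounded away from $0$. Then $\cs$ wins on $(\mu_n)$.
\end{lem}

\begin{proof}
We may always pass to a subsequence, and restrict the measures to sets whose masses stay bounded away from $0$. Call a sequence with masses bounded away from $0$ \emph{simple} if it has one of the following forms.
\begin{enumerate}
\item[(a)] The $\mu_n$ are point masses at distinct points.
\item[(b)] The support of $\mu_n$ is the union of an admissible collection $\ca_n$, and $\max_{A\in\ca_n}\mu_n(A)\to0$.
\end{enumerate}
The given sequence can be reduced to a simple one, by induction on $m$. For $m=1$ it has form (a). For supports in $\cf^{m+1}$, either it has form (b), or a subsequence can be restricted to members of $\cf^m$. It remains to show, by induction on $\gamma$, that $\cs$ wins on every simple sequence. No disjointness is assumed in form (b).

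\emph{The cases where $\gamma$ is $0$ or a limit.} Suppose first that $\mu_n(\nu^{-1}(j))\to0$ for every $j$. This always holds when $\gamma=0$. Given $k$, choose $n_i$ and $A_i$ successively, so that
\[ k\le\nu(A_1)<\dots<\nu(A_k) \]
and $A_i$ carries at least half of the mass of $\mu_{n_i}$. This collection is admissible.

Otherwise $\gamma$ is a limit, and along a subsequence $\mu_n(I_j)$ is bounded away from $0$ for a fixed $j$. In form (a), the points then lie in $I_j$. In form (b), at least two members of $\ca_n$ meet $I_j$ for large $n$, so $\ca_n$ is admissible in $I_j$. In both cases the induction hypothesis applies.

\emph{The case where $\gamma$ is a successor.} In form (a) let $b_n$ be the point carrying $\mu_n$. In form (b) let $b_n$ be a guide for $\ca_n$, which exists for large $n$.

If $b_n=b$ for infinitely many $n$, we are in form (b). The images of these measures under $\Delta(\cdot,b)$ form a simple sequence on $J$. Winning collections for that sequence pull back to admissible collections with guide $b$.

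Otherwise, by Lemma~\ref{l:comb}, we may assume that there are distinct $e_n\in J$ with the following property. For every $N$ there is $b\in I$, different from $b_1,\dots,b_N$, such that
\begin{equation}\label{e:guide}
\Delta(b_n,b)=e_n\qquad(n\le N).
\end{equation}
In alternative (1) of that lemma take $b=b_{N+1}$. In alternative (2) take the first term for $b$ and delete it from the sequence.

In form (a), put $\pi_n(b_n)=e_n$. In form (b), split the support of $\mu_n$ according to whether $\Delta(x,b_n)$ is less than, equal to, or greater than $e_n$. The middle part lies in a single member of $\ca_n$, so its mass tends to $0$. Hence, along a subsequence, we may restrict all the measures to their lower parts or all to their upper parts. On the retained points put
\[ \pi_n(x)=\min\{\Delta(x,b_n),e_n\}. \]

In each case the images of the $\mu_n$ under $\pi_n$ form a simple sequence on $J$. It has form (b) if the lower parts were retained, and form (a) otherwise. So $\cs$ wins on it, with some $\delta$.

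Given $k$, take a winning collection, with indices $n_1<\dots<n_k$, and choose $b$ as in \eqref{e:guide} for $N=n_k$. By \eqref{e:min} and \eqref{e:guide}, every retained point $x$ of $\mu_{n_i}$ satisfies $x\ne b$ and $\Delta(x,b)=\pi_{n_i}(x)$. The preimages of the winning sets therefore form an admissible collection with guide $b$, and each has mass at least $\delta$.
\end{proof}

Let $T$ be Tsirelson's space in the form given by Figiel and Johnson \cite{fj}. It has a normalized $1$-unconditional basis $(t_m)$ and does not contain $\ell_1$. Moreover,
\[ \Big\|\sum_{i=1}^kv_i\Big\|\ge\frac12\sum_{i=1}^k\|v_i\| \]
for successive blocks $v_i$ supported beyond $k$. For a finitely supported function $x$ on a $\gamma$-structure $I$, put
\[ \|x\|_m=\sup_{s\in\cf^m}\sum_{\xi\in s}|x(\xi)|,\qquad \|x\|=\Big\|\sum_{m=1}^\infty2^{-m}\|x\|_m\,t_m\Big\|_T. \]
Let $X(I)$ be the completion. The unit vectors form a $1$-unconditional basis of $X(I)$.

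\begin{lem}\label{l:space}
For every $\gamma$-structure $I$, the space $X(I)$ is reflexive and has no subsymmetric sequence.
\end{lem}

\begin{proof}
By a \emph{disjoint sequence} we mean a seminormalized sequence of finitely supported vectors with disjoint supports. We use the standard gliding hump arguments and James's theorem on unconditional bases; see \cite{ltz}.

\emph{Step 1. If $(u_j)$ is disjoint and $\|u_j\|_m\to0$ for every $m$, then a subsequence is equivalent to a block sequence in $T$.}

The vectors $v_j=\sum_m2^{-m}\|u_j\|_mt_m$ tend to $0$ coordinatewise. After passing to a subsequence, their restrictions $v_j'$ to suitable successive intervals satisfy $\sum_j\|v_j-v_j'\|_T<\varepsilon$, where $\varepsilon$ is as small as we wish. For each $m$, at most one $v_j'(m)$ is nonzero. The triangle inequality for $\|\cdot\|_m$ therefore gives
\[ \Big|2^{-m}\Big\|\sum a_ju_j\Big\|_m-\sum|a_j|v_j'(m)\Big|\le\sum|a_j|(v_j-v_j')(m). \]
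So $\|\sum a_ju_j\|$ and $\|\sum a_jv_j'\|_T$ differ by at most $\varepsilon\max|a_j|$. Both sequences are unconditional and seminormalized, so they are equivalent when $\varepsilon$ is small.

\emph{Step 2. The space does not contain $\ell_1$.}

If it did, some disjoint sequence $(x_n)$ would be equivalent to the basis of $\ell_1$. Regard a vector $x$ as the continuous function $s\mapsto\sum_{\xi\in s}x(\xi)$ on the compact space $\cf^m$. Since $\cf^m$ is hereditary, the supremum norm of this function is between $\frac12\|x\|_m$ and $\|x\|_m$.

In $C(\cf^m)$ the sequence $(x_n)$ is bounded and pointwise null, hence weakly null. By Mazur's theorem there are successive convex combinations $u_j$ of $(x_n)$ with $\|u_j\|_j\to0$. They are still equivalent to the basis of $\ell_1$. Step 1 now places $\ell_1$ inside $T$, which is impossible.

\emph{Step 3. No disjoint sequence $(u_j)$ is subsymmetric.}

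We find $c>0$ such that for every $k$ some $k$ terms of the sequence satisfy
\[ \Big\|\sum_{i=1}^ka_iu_{n_i}\Big\|\ge c\sum_{i=1}^k|a_i|\qquad\text{for all scalars }a_i. \]
A subsymmetric sequence with this property is equivalent to the basis of $\ell_1$, contrary to Step 2.

If $\|u_j\|_m\to0$ for all $m$, the estimate follows from Step 1 and the lower estimate in $T$. Otherwise, along a subsequence, there are $m$ and sets $s_j\in\cf^m$ on which the measures $|u_j|$ have masses bounded away from $0$. Apply Lemma~\ref{l:weighted} to the restrictions of $|u_j|$ to $s_j$. The union of a winning collection belongs to $\cf^{m+1}$. So the estimate holds with $c=2^{-m-1}\delta$.

\emph{Step 4. Conclusion.}

A seminormalized weakly null sequence has a subsequence equivalent to a disjoint sequence. By Step 3 there is thus no weakly null subsymmetric sequence. In particular $X(I)$ does not contain $c_0$. By Step 2 and James's theorem, the closed span of any countable set of unit vectors is reflexive, so $X(I)$ is reflexive. Every seminormalized basic sequence in a reflexive space is weakly null, and the lemma follows.
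\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:banach}(2)]
Choose $\gamma<\omega_1$ with $\kappa\le\beth_\gamma$, and a $\gamma$-structure on a set $I$ of size $\kappa$. Then $X=X(I)$ is reflexive and has density $\kappa$. Fix $K\in\N$. We must show that $T(X,K)$ has countable height.

For each unit vector $x$ and each $i$, fix a finitely supported vector $x^{(i)}$ with rational coordinates such that $\|x-x^{(i)}\|\le2^{-i}/8K$. Given a node $\sigma=(x_1,\dots,x_n)$ of $T(X,K)$, write $u_i=x_i^{(i)}$. The coefficient functionals of $\sigma$ have norm at most $2K$, so
\[ \tfrac34\Big\|\sum a_ix_i\Big\|\le\Big\|\sum a_iu_i\Big\|\le\tfrac54\Big\|\sum a_ix_i\Big\|. \]
Thus $(u_i)_{i\le n}$ is $2K$-spreading, has basis constant at most $2K$, and has norms in $[\frac34,\frac54]$.

Let $E_\sigma$ be the union of the supports of $u_1,\dots,u_n$. By recursion on the length of $\sigma$, choose a finite substructure $P_\sigma$ of $I$ with the following properties.
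\begin{itemize}
\item It contains $E_\sigma$ and the substructures chosen for the initial segments of $\sigma$.
\item Every collection of subsets of $E_\sigma$ which is admissible in $I$ is admissible in $P_\sigma$.
\end{itemize}
The \emph{type} of $\sigma$ is the isomorphism type of the chain $P_{\sigma|1}\subseteq\dots\subseteq P_{\sigma|n}$ together with the vectors $u_1,\dots,u_n$. There are countably many types. They form a tree under restriction, and the map sending a node to its type preserves proper extension. So the height of $T(X,K)$ is at most the height of the tree of types. A countable tree with no infinite branch has countable height. It is therefore enough to rule out an infinite branch of types.

Suppose that there is such a branch. Identifying successive representatives along isomorphisms, we obtain a chain $P_1\subseteq P_2\subseteq\dotsb$ of finite $\gamma$-structures and vectors $u_1,u_2,\dots$. Each initial part of these data is isomorphic to the data of some node. The union $I'$ of the chain is a $\gamma$-structure.

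Let $E_n$ be the union of the supports of $u_1,\dots,u_n$, and consider a collection of subsets of $E_n$. If it is admissible in $I'$, then it is admissible in some $P_N$ with $N\ge n$. Now $P_N$ is a copy of $P_\sigma$ for a node $\sigma$, so the corresponding collection is admissible in $I$. By the choice of $P_{\sigma|n}$, the original collection is admissible in $P_n$. Hence admissibility of subsets of $E_n$ means the same in $I'$, in $P_n$, and in $I$ for the corresponding node.

The norm of a vector supported in $E_n$ depends only on which collections of subsets of $E_n$ are admissible. So each initial segment of $(u_i)$ in $X(I')$ is isometrically equivalent to the perturbation of a node of $T(X,K)$. It follows that $(u_i)$ is a subsymmetric sequence in $X(I')$, which contradicts Lemma~\ref{l:space}.
\end{proof}

\end{document}
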